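\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bt}{\bar\theta}

\begin{document}

\title[Midpoints and bigeodesics in higher dimensions]{Midpoints and Bigeodesics in Higher-Dimensional First Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In planar first passage percolation, long geodesics are unlikely to visit the midpoint of their endpoints, and under a regularity condition on the limit shape there are no bigeodesics in a fixed direction. These results of Damron--Hanson and Ahlberg--Hoffman hold for a standard class of ergodic models with upward finite energy. We show that both fail for this class in every dimension $d\ge3$. We construct a model with bounded passage times in which (i) the probability that the geodesic from $-x$ to $x$ visits the origin does not tend to zero, (ii) there are infinitely many bigeodesics in a deterministic direction, and (iii) geodesics in that direction need not coalesce. For $d\geq4$ the limit shape can be any convex body with the lattice symmetries. For $d=3$ it can be differentiable and strictly convex.
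\end{abstract}

\maketitle

\section{Introduction}

In first passage percolation (FPP) on $\ZZ^d$, the nearest-neighbor bonds $e$ carry random passage times $\tau_e\ge0$, whose joint law $\bP$ is translation invariant. A path $\gamma$ takes time $T(\gamma)=\sum_{e\in\gamma}\tau_e$, and $T(x,y)$ is the infimum of these times over paths from $x$ to $y$. A minimizing path is a \emph{geodesic}, written $\Geo(x,y)$ when it is unique. An infinite path whose finite segments are all geodesics is a \emph{ray} if it is indexed by $\mathbb N$, and a \emph{bigeodesic} if it is indexed by $\ZZ$. A ray $(x_n)$ has \emph{direction} $\theta$ if $x_n/|x_n|\to\theta/|\theta|$.

Much of the theory of infinite geodesics does not use independence. It rests on the following conditions, which go back to Hoffman \cite{Ho08} and Damron and Hanson \cite{DH14}.

\medskip
\noindent{\bf Assumption A1.}
\begin{itemize}
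\item[(i)] The translation action of $\ZZ^d$ is ergodic for $\bP$.
\item[(ii)] The passage times have a finite moment of some order larger than $d$.
\end{itemize}
\medskip

\noindent Boivin's shape theorem \cite{Bo90} then gives a deterministic seminorm $\mu$ such that $T(0,x)=\mu(x)+o(|x|)$ a.s. The set $\{\mu\le1\}$ is the \emph{limit shape}.

\medskip
\noindent{\bf Assumption A2.}
\begin{itemize}
\item[(iii)] $\bP$ is invariant under permutations and sign changes of the coordinates (the \emph{lattice symmetries}).
\item[(iv)] Distinct self-avoiding paths with common endpoints a.s.\ take distinct times.
\item[(v)] \emph{Upward finite energy}: whenever $\bP(\tau_e>t)>0$, the conditional probability of $\{\tau_e>t\}$ given all other passage times is a.s.\ positive.
\item[(vi)] $\mu$ is a norm.
\end{itemize}
\medskip

Two questions have guided this theory. Furstenberg asked whether bigeodesics exist (see \cite{Ke86}). Benjamini, Kalai and Schramm \cite{BKS03} asked whether a long geodesic is unlikely to pass by the midpoint of its endpoints. For $d=2$, Assumptions A1 and A2 are known to imply the following.
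\begin{itemize}
\item[(I)] $\bP(0\in\Geo(-x,x))\to0$ as $|x|\to\infty$.
\item[(II)] If the limit shape is differentiable and strictly convex, then for each fixed $\theta$ there is a.s.\ no bigeodesic with an end in direction $\theta$.
\item[(III)] Under the same condition, for each fixed $\theta$, a.s.\ all rays with direction $\theta$ coalesce.
\end{itemize}
Statements (II) and (III) are due to Damron and Hanson \cite{DH17}, following Licea and Newman \cite{LN96}. Statement (I), with no condition on the shape, is due to Ahlberg and Hoffman \cite{AH16}, who also obtained unconditional forms of (II) and (III). More is known for independent passage times in the plane. Dembin, Elboim and Peled \cite{DEP24} gave a rate in (I) for a class of distributions, and the recent preprint \cite{Op26} excludes all bigeodesics.

For $d\ge3$ the known results point the same way. Brito, Damron and Hanson \cite{BDH23} proved that geodesic graphs obtained as limits of point-to-hyperplane geodesics contain no doubly infinite path. For independent passage times, Alexander \cite{Al23} excluded bigeodesics under unproved curvature and fluctuation hypotheses, and \cite{DEP25} bounds the number of bonds that have a given probability of lying on a geodesic. Stationary models with bigeodesics have been constructed in \cite{BD02} and \cite[Section 2]{AB17}, but they violate A1 or A2. To our knowledge it has remained open, for every $d\ge 3$, whether A1 and A2 imply any of (I)--(III), and in no dimension was a model known that satisfies them and has a bigeodesic.

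We show that all three statements fail for every $d\geq3$. Say that a norm $\mu$ is \emph{flat of order} $\kappa>1$ at a point $\theta$ with $\mu(\theta)=1$ if there are a linear functional $\rho\le\mu$ with $\rho(\theta)=1$ and a constant $C$ such that
\begin{equation}\label{flat}
 \mu(\theta+w)\le1+C|w|^\kappa\qquad\text{whenever }\rho(w)=0 .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge3$. Let $\mu$ be a norm on $\RR^d$ with the lattice symmetries which is flat of some order $\kappa>(d-1)/(d-2)$ at $\theta$. The interchange FPP process of Section~\ref{sec:def} satisfies Assumptions A1 and A2. Its passage times lie in a compact subinterval of $(0,\infty)$, and each has a conditional density given the others. Moreover:
\begin{itemize}
\item[(i)] The limit shape is $\{\mu\le1\}$.
\item[(ii)] There are sites $x_m$ with $|x_m|\to\infty$ and $x_m/\mu(x_m)\to\theta$ such that
\[
 \inf_m\bP\big(0\in\Geo(-x_m,x_m)\big)>0 .
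\]
If $\theta$ lies on a coordinate axis, so do the $x_m$.
\item[(iii)] Almost surely there are infinitely many bigeodesics whose ends have directions $\theta$ and $-\theta$.
\item[(iv)] Almost surely there are two rays with direction $\theta$ which start at the same site and share only finitely many sites.
\end{itemize}
\end{theorem}

By Alexandrov's theorem on second derivatives of convex functions, every norm is flat of order $2$ in almost every direction, and $2>(d-1)/(d-2)$ when $d\ge4$. The $\ell^p$ norm is flat of order $p$ on the axes. This gives the following.

\begin{corollary}
For $d\ge4$, every convex body with the lattice symmetries is the limit shape of a model which satisfies A1 and A2, has bigeodesics, and violates {\rm(I)}. For $d=3$ the same holds for the $\ell^p$ balls with $2<p<\infty$. Each of {\rm(I)--(III)} is false under A1 and A2 for every $d\ge3$.
\end{corollary}

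The main tool comes from Alexander and Berger \cite{AB17}, who built on the highway construction of H\"aggstr\"om and Meester \cite{HM95}. In \cite{AB17}, highways are sorted into classes of increasing length and decreasing density, and conflicts are resolved by deleting highways of lower class. The randomness needed for A2(iv) and (v) is made to decay so fast with the class that its total effect on a highway is negligible. In particular, a path which keeps moving to higher classes meets only a finite amount of randomness.

We use this along both halves of a doubly infinite path. The difficulty is that highways of high class are scarce and must be shared by many such paths, while two distinct bigeodesics cannot share both ends. We therefore arrange the central sites of the paths in square arrays. A site is reached from the highway of its row and left by the highway of its column, so it is the only interchange between the two. This wiring resembles the mesh of trees used in parallel computing \cite{Le92}.

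Section~\ref{sec:simple} shows the mechanism in a short example in $\ZZ^4$. Section~\ref{sec:main} contains the full construction and the proof of Theorem~\ref{main}.

\begin{remark}\rm
The theorem concerns the class defined by A1 and A2, and says nothing about independent passage times. Our construction uses a hierarchy of periodic grids, and we do not know whether (I) can fail for a mixing model. We also leave open the Euclidean ball in $d=3$, and whether A1 and A2 allow bigeodesics with random directions in $d=2$.
\end{remark}

\section{Simple example: highways in transverse planes}\label{sec:simple}

Call a site of $\ZZ^2$ \emph{even} if both its coordinates are even, and \emph{odd} if both are odd. From each odd site $z$ draw the straight directed path to $z+2e_1$ or to $z+2e_2$, according to independent fair coins. From each even site $z$ draw the directed path $z,\,z+e_1,\,z+e_1+e_2$. The union is a forest $\mT$ in which each vertex has one outgoing bond, and no bond enters an even site.

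The \emph{class} $k(e)$ of a bond of $\mT$ is the greatest length of a directed path ending with $e$. It is a.s.\ finite. Indeed, the odd sites which lead to a given odd site in $n$ tosses are consecutive on an antidiagonal, and their number performs a lazy simple random walk absorbed at $0$.

Let $\mT'$ be an independent copy of $\mT$, reflected through the origin and with its arrows reversed, each bond keeping its class. In $\ZZ^4=\ZZ^2\times\ZZ^2$, the \emph{highway bonds} are those of $\mT\times\{y\}$ and of $\{x\}\times\mT'$, for even $x$ and $y$. All of them point in positive coordinate directions. With independent variables $\xi_e$ uniform in $[0,1]$, put
\[
 \tau_e=\begin{cases}1+2\,\xi_e^{\,20k(e)^2}&\text{for highway bonds},\\ 2+\xi_e&\text{for other bonds}.\end{cases}
\]
Finally translate the configuration by an independent uniform element of $\{0,1\}^4$.

\begin{proposition}
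This process satisfies A1 and A2(iv)--(vi), and a.s.\ has bigeodesics.
\end{proposition}

\begin{proof}
The pair $(\mT,\mT')$ is ergodic for $(2\ZZ)^4$, and adjoining the i.i.d.\ field $\xi$ preserves ergodicity. Given the forests and the translation, the $\tau_e$ are independent, with densities on $[1,3]$ which are positive on $(2,3)$. The assumptions follow. We now ignore the translation.

\smallskip\noindent{\it Step 1. The success event.}
Let $\gamma$ be the doubly infinite directed path which arrives at $0$ in $\{0\}\times\mT'$ and leaves in $\mT\times\{0\}$. Its $n$th bond on either side of $0$ has class at least $n$. Hence
\[
 \bE\sum_{e\in\gamma}(\tau_e-1)\le 2\sum_{n\ge1}\frac1{10n^2}<\frac12 .
\]
So the event $F$ that $\sum_{e\in\gamma}(\tau_e-1)<1$ has probability at least $1/2$.

\smallskip\noindent{\it Step 2. Geodesics in case of a success.}
After a bond of some $\mT\times\{y\}$, a directed highway path is at a site whose first component is not even, and it can never again use a copy of $\mT'$. So it consists of a path in one $\{x\}\times\mT'$ followed by a path in one $\mT\times\{y\}$. Such a path is determined by its endpoints.

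If $u,v\in\gamma$, any other self-avoiding path from $u$ to $v$ therefore uses a non-highway bond or has at least $\|u-v\|_1+2$ bonds. Either way it takes time at least $\|u-v\|_1+1$. Thus $\gamma$ is a bigeodesic on $F$, and ergodicity finishes the proof.
\end{proof}

\section{Modification for midpoints, symmetry, and prescribed shape}\label{sec:main}

In the simple example the two planes meet in a single point, which needs four dimensions and forces the bigeodesic to turn. We replace the planes by sparse sets defined through digit expansions, all stretched along $\theta$. For the midpoint statement we add two more forests, which carry traffic between typical sites and highways of high class. Further highways in all directions fix the limit shape. Highways will now cross. We thin them until boundedly many meet at any site, and then separate them on a finer lattice.

\subsection{Definition of the \emph{interchange} FPP process}\label{sec:def}

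Multiplying all passage times by a constant, we may assume $\mu(e_1)=1$. Symmetry and convexity then give $\|\cdot\|_\infty\le\mu\le\|\cdot\|_1$. By symmetry we may also assume $\theta_1=\|\theta\|_\infty$, and we put $\bt=\theta/\theta_1$.

Let $\beta=1-1/\kappa$. The hypothesis on $\kappa$ says that $\beta(d-1)>1$. So we can choose powers of $9$, denoted $L$ and $W$, such that
\begin{equation}\label{params}
 9\le W\le L^\beta,\qquad L<W^{d-1}.
\end{equation}
Then $q=(LW^{d-1})^{1/2}$ is a power of $3$, and $q/W^{d-1}\le1/3$.

We will choose constants $M$, $N$, $K$ in this order, and last of all a large integer $k_0$. Neither these constants, nor those written $c$, $C$ or $O(\cdot)$, depend on $k_0$ or on the class $k$.

\smallskip
{\it Digits.}
Let $Z=\{0\}\times\ZZ^{d-1}$ and $u_0=e_1$. For $k\geq1$ let $u_k$ be a point of $Lu_{k-1}+W^{k-1}Z$ nearest to $L^k\bt$. Its first coordinate is $L^k$, and $\|u_k-L^k\bt\|_\infty\le W^k$. The lattices
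\[
 \Lambda_k=\ZZ u_k+W^kZ
\]
decrease from $\Lambda_0=\ZZ^d$. The cosets of $\Lambda_k$ in $\Lambda_{k-1}$ are represented by the $q^2$ \emph{digits of class} $k$,
\begin{equation}\label{digit}
 iu_{k-1}+W^{k-1}z=iL^{k-1}\bt+O(W^k),\qquad 0\le i<L,\quad z\in Z\cap[0,W)^d .
\end{equation}
Arrange them in a $q\times q$ array in any fixed way.

To obtain stationarity, let $\zeta$ have Haar distribution on the $d$th power of the $3$-adic integers. Since $\Lambda_k\supset q^{2k}\ZZ^d$, it determines a decreasing sequence of cosets $X_k=\zeta+\Lambda_k$ in $\ZZ^d$. For $k\ge k_0$, each $x\in X_{k_0}$ has a unique expansion
\[
 x=\delta_{k_0+1}+\dots+\delta_k+[x]_k,
\]
where $\delta_j$ is a digit of class $j$ and $[x]_k\in X_k$. The first coordinate of $x-[x]_k$ lies in $[0,L^k)$. Let $r_k(x)$ be the list of the row numbers of these digits, and $c_k(x)$ the list of their column numbers. Then
\begin{equation}\label{determ}
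 x\ \text{ is determined by }\ \big([x]_k,\,r_k(x),\,c_k(x)\big).
\end{equation}
Adding an element of $\Lambda_k$ to $x$ changes neither $r_k(x)$ nor $c_k(x)$. We put $v_k=10u_k$.

\smallskip
{\it The road map.}
We define an abstract directed graph $\mG$. Its vertices, called \emph{hubs}, are of four types: start, inbound, outbound and end. The hubs of class $k\ge k_0$ are the triples
\begin{align*}
 \sS_k(x)&=(\sS,[x]_k,r_k(x)), & \sI_k(x)&=(\sI,[x]_k,r_k(x)),\\
 \sO_k(x)&=(\sO,[x]_k,c_k(x)), & \sE_k(x)&=(\sE,[x]_k,c_k(x)),
\end{align*}
for $x\in X_{k_0}$. We identify $\sI_{k_0}(x)$ with $\sO_{k_0}(x)$, and call this hub the \emph{interchange} at $x$. For $k>k_0$ the arcs of class $k$ are
\[
 \sS_{k-1}(x)\to\sS_k(x),\quad \sI_k(x)\to\sI_{k-1}(x),\quad
 \sO_{k-1}(x)\to\sO_k(x),\quad \sE_k(x)\to\sE_{k-1}(x),
\]
together with the \emph{links}
\[
 \sS_k(x)\to\sI_k(x+v_k),\qquad \sO_k(x)\to\sE_k(x+v_k).
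\]
An arc produced by several $x$ is included once. The arcs within each type form a forest, in which a hub of class $k>k_0$ has $q$ children of class $k-1$ and one parent. So all degrees are at most $q+2$. A directed path visits the types in the order $\sS,\sI,\sO,\sE$, and contains at most six arcs of each class.

For $x\in X_{k_0}$, let $R_\infty(x)$ be the doubly infinite directed path through all the hubs $\sI_k(x)$ and $\sO_k(x)$.

\begin{lemma}\label{lem:unique}
For $x\in X_{k_0}$ and $m>k_0$ there is exactly one directed path $R_m(x)$ from $\sS_{k_0}(x-v_m)$ to $\sE_{k_0}(x+v_m)$, and it visits the interchange at $x$. Every finite segment of $R_\infty(x)$ is the only directed path between its endpoints.
\end{lemma}

\begin{proof}
Such a path climbs the start forest, takes a link of some class $k$, and descends to the interchange at some $y$. It then climbs the outbound forest, takes a link of some class $j$, and descends the end forest. It is determined by $(k,y,j)$, and these data are admissible exactly when
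\begin{equation}\label{admiss}
 \sI_k(y)=\sI_k(x-v_m+v_k),\qquad \sE_j(y+v_j)=\sE_j(x+v_m).
\end{equation}
Comparing first coordinates gives
\[
 9(L^k+L^j)<20L^m<11(L^k+L^j).
\]
Since $L\ge9$, the left inequality forces $k,j\le m$, and the right one then forces $k=j=m$. Now \eqref{admiss} says that $[y]_m=[x]_m$, $r_m(y)=r_m(x)$ and $c_m(y)=c_m(x)$. By \eqref{determ} this holds exactly for $y=x$. The last assertion follows because a finite segment of $R_\infty(x)$ is a segment of $R_m(x)$ for large $m$.
\end{proof}

{\it Highways.}
Put $D_{k_0}=0$, and $D_k=2L^k$ for $k>k_0$. Independently for each hub, of class $k$ and with second entry $y$ say, choose a \emph{location} uniformly among the sites within $\ell^\infty$ distance $W^k$ of
\[
 y+D_k\bt\quad(\text{types }\sS,\sO),\qquad\qquad y-D_k\bt\quad(\text{types }\sI,\sE).
\]
By \eqref{digit}, the displacement $\Delta$ along an arc of class $k$ satisfies
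\begin{equation}\label{disp}
 \Delta=t\bt+O(W^k),\qquad \tfrac12L^k\le t\le6L^k.
\end{equation}

Call a lattice path $z_0,\dots,z_n$ \emph{straight} if $n=\|z_n-z_0\|_1$ and each $z_i$ is within $\ell^\infty$ distance $d$ of $z_0+\frac in(z_n-z_0)$. Rounding the points of a line segment shows that any two sites are joined by a straight path. For each arc choose, independently and uniformly, a straight path between the locations of its hubs. This is a \emph{highway}, with the class and orientation of the arc. We attach to it the functional $\rho$ of \eqref{flat}.

We carry out this construction once for each lattice symmetry $g$, applying $g$ to $\theta$, $\rho$, the lattices, the digits and the $v_k$. All copies use the same $\zeta$ and are conditionally independent given $\zeta$. They have no hubs in common. The notation $\mG$ refers to the copy for the identity.

Next we add \emph{free highways}. For each $k>k_0$ and each pair of sites $\{y,z\}$ with $L^k\le|y-z|<L^{k+1}$, independently with probability $kL^{-2dk}$, we add a highway of class $k$ along a uniformly chosen straight path between them. It is oriented by a fair coin, and its ends are two hubs of its own. We attach to it a linear functional which agrees with $\mu$ on its displacement; the choice will not affect the passage times.

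For large $k_0$, every highway, with displacement $\Delta$ and functional $\rho'$, satisfies
\begin{equation}\label{slope}
 \|\Delta\|_1/2d\le\rho'(\Delta)\le\|\Delta\|_1 .
\end{equation}

\smallskip
{\it Thinning.}
We delete a highway of class $k$ if one of its sites lies on more than $M$ highways of class at least $k$. All counts are made before any deletion, and $M$ is given by Lemma~\ref{lem:thin} below. Each site then lies on at most $M$ surviving highways, as one sees by considering a survivor of least class through that site.

\smallskip
{\it Separating the highways.}
We magnify by an even integer $N\ge8d$, replacing the site $z$ by the \emph{cell} $N(z+Q)$, where $Q=[-\frac12,\frac12]^d$. Fix a finite set of rational points, called \emph{ports}, in the relative interiors of the facets of $Q$. We require it to have the lattice symmetries and at least $M$ points on each facet. Adjacent cells then have the same ports on their common facet. Independently for each such facet, assign distinct ports uniformly at random to the surviving highways which cross it.

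Within a cell, the assigned ports fall into groups, which we call \emph{nodes}. A highway passing through the cell gives a node with one incoming and one outgoing port. A hub located there gives a node consisting of the ports of its surviving highways, if there are any. Each of these ports is again incoming or outgoing.

A \emph{drawing} of the cell consists of vertex-disjoint rooted trees in $\ZZ^d$, one for each node and all contained in the cell, with the following properties.
\begin{itemize}
\item[(a)] The root is in the interior of the cell. The tree meets the boundary of the cell exactly in the ports of its node, and these are leaves.
\item[(b)] The tree is the union of the paths from the root to the ports. The paths to incoming ports (the \emph{incoming side}) meet the paths to outgoing ports (the \emph{outgoing side}) only at the root.
\end{itemize}

\begin{lemma}\label{lem:draw}
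One can choose $N$, depending only on $d$ and the set of ports, so that every cell has a drawing, and the root of any one prescribed node can be put at the center of the cell.
\end{lemma}

\begin{proof}
Work in $Q$. Choose distinct rational interior points as roots, the prescribed one at the center. Through each root draw a short segment parallel to $e_1$. Attach short teeth parallel to $e_2$: one for each incoming port on one side of the root, and one for each outgoing port on the other side. At each port draw a short inward normal segment. These figures can be taken disjoint, with rational endpoints.

Since $d\ge3$, the open cube remains connected after finitely many segments are removed. So we can join the teeth to the corresponding normal segments one at a time, by simple paths which avoid everything drawn earlier and consist of axis-parallel segments with rational endpoints. Remove any unused ends. There are only finitely many ways to group the ports into nodes, so a single $N$ clears all denominators.
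\end{proof}

Choose a drawing uniformly and independently in each cell. The union of the trees is the \emph{network}. We orient its bonds toward the root on incoming sides and away from the root on outgoing sides. Each surviving highway becomes a directed path between the roots of its two hubs, which we call its \emph{track}. Two tracks can meet only in the tree of a common hub. In particular, a directed path in the network between the roots of two hubs of $\mG$ is the track of a directed path in $\mG$.

\smallskip
{\it Definition of the passage times.}
Let $a=N^{-d}$. We define a height $h$ on the vertices of the network. For a highway $z_0,\dots,z_n$ with functional $\rho'$, the root of its node in the cell of $z_i$ has height
\[
 N\rho'\big(z_0+\tfrac in(z_n-z_0)\big).
\]
This is consistent at hubs. A port receives the average of the heights of the roots of its two trees. Any other vertex, at tree distance $j$ from its root, receives the height of the root minus $aj$ on the incoming side, and plus $aj$ on the outgoing side. Here $aj<1$, while by \eqref{slope} consecutive roots differ in height by at least $4$ and at most $N$. So $h$ increases along every network bond $e$ by an amount $\alpha_e\in[a,N]$.

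For bonds outside the network put $\alpha_e=3K+2$, where $K\ge N$ is given by Lemma~\ref{lem:network} below. We call $\alpha_e$ the \emph{core time}, and write $\alpha(\gamma)=\sum_{e\in\gamma}\alpha_e$. Let $k(e)$ be the largest class of a track containing $e$, with $k(e)=0$ outside the network. With $b=3K+3$ and independent variables $\xi_e$ uniform in $[0,1]$, set
\begin{equation}\label{tau}
 \tau_e=\alpha_e+\sigma_e,\qquad \sigma_e=(b-\alpha_e)\,\xi_e^{\,W^{5dk(e)}} .
\end{equation}
We call $\sigma_e$ the \emph{slowdown}. The \emph{interchange FPP process} is this configuration translated by an independent uniform vector $U\in\{0,\dots,N-1\}^d$.

\smallskip
{\it The assumptions.}
Before the translation by $U$, the configuration can be written as a function of $\zeta$ and an independent i.i.d.\ field on $\ZZ^d$, in such a way that shifting these by $z$ shifts the configuration by $Nz$. The action on $\zeta$ is ergodic and the action on the field is mixing, so their product is ergodic. After the translation by $U$ the law is therefore stationary and ergodic for $\ZZ^d$. A lattice symmetry preserves the law of $\zeta$, permutes the copies of the road map, and respects all the later rules. This gives A2(iii).

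All passage times lie in $[a,b]$, which gives A1(ii) and A2(vi). Given everything except the $\xi_e$, the $\tau_e$ are independent, and $\tau_e$ has a density which is positive on $(\alpha_e,b)$. This gives A2(iv). The conditional law of $\tau_e$ given the other passage times is a mixture of these laws. So it has a density and charges $(t,b)$ for every $t<b$, which gives A2(v).

From now on we work with the configuration before the translation by $U$, unless we say otherwise.

\subsection{Construction of a ``success'' event}\label{sec:success}

We first show that thinning rarely removes a given highway. This is where we use $L<W^{d-1}$.

\begin{lemma}\label{lem:thin}
There is $M$ such that the following holds for all large $k_0$. Given $\zeta$, the highway of any specified arc of class $k$ is deleted with probability at most $W^{-4dk}$. The same holds for a free highway of class $k$, given that it is present.
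\end{lemma}

\begin{proof}
All probabilities are conditional on $\zeta$. We claim that for every site $z$,
\begin{equation}\label{density}
 \bE\big[\text{number of highways of class $k$ through }z\big]\le C3^{-k}.
\end{equation}
Each arc of class $k$ in $\mG$ has a hub of class $k$, with second entry $y\in X_k$ say. Its highway can visit $z$ only if $z-y=t\bt+O(W^k)$ with $|t|\le CL^k$. This leaves $O(1)$ choices of $y$, and hence $O(q^k)$ arcs.

Fix one of these arcs and condition on the first coordinates of its two locations $y',y''$. If its highway visits $z$, then by \eqref{disp} the point $(1-s)y'+sy''$ is within $O(1)$ of $z$, for a value $s\in[0,1]$ determined by the conditioning. One of the two coefficients is at least $1/2$. Given the other location, the corresponding one is thus confined to $O(1)$ sites. This has probability $O(W^{-(d-1)k})$. So each copy of the road map contributes at most $C(q/W^{d-1})^k\le C3^{-k}$. The free highways contribute at most $CL^{(d+1)k}\cdot kL^{-2dk}\le C3^{-k}$. This proves \eqref{density}.

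A highway shares a hub with at most $2q+2$ others. Highways which have pairwise no common hub are independent. Fix an integer $p$ with $3^p>LW^{4d}$, and let $M=(p+1)(2q+3)$. Condition on the path of the given highway $H$. If $H$ is deleted, a greedy selection produces $p$ highways of class at least $k$ through one of its sites, which share no hub with $H$ or with each other. By \eqref{density}, the probability of this is at most
\[
 CL^k\Big(\sum_{j\ge k}C3^{-j}\Big)^p\le C(L3^{-p})^k .
\]
For large $k_0$ this is at most $W^{-4dk}$ for all $k>k_0$.
\end{proof}

Let $R$ be a finite or infinite directed path in $\mG$. We define the success event
\[
 F(R):\quad\text{all highways of $R$ survive, and the total slowdown on its track is less than }a .
\]

\begin{lemma}\label{lem:success}
For every directed path $R$ in $\mG$ we have $\bP(F(R)^c\mid\zeta)\le CW^{-4dk_0}$.
\end{lemma}

\begin{proof}
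A track of class $k$ has at most $CL^k\le CW^{dk}$ bonds, each with $k(e)\ge k$. By \eqref{tau},
\begin{equation}\label{noise}
 \bE\big[\text{total slowdown on the track}\,\big|\,\zeta\text{ and the network}\big]\le CW^{-4dk}.
\end{equation}
The path $R$ has at most six arcs of each class. Sum \eqref{noise} and the bound of Lemma~\ref{lem:thin} over these arcs, and apply Markov's inequality.
\end{proof}

\subsection{Geodesics in case of a success}\label{sec:geo}

The statements in this subsection are deterministic. Core times along the road map are measured by $\rho$, which is smaller than $\mu$ away from the direction $\theta$. We show that the time gained in this way is bounded. This is where we use \eqref{flat} and $W\le L^\beta$.

\begin{lemma}\label{lem:network}
There is $K\ge N$ such that the following hold for all large $k_0$. Every self-avoiding path $\gamma$ in the network, from $x$ to $y$, satisfies
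\[
 \alpha(\gamma)\ge\mu(y-x)-K.
\]
Every vertex $x$ on a track of $\mG$ satisfies $|h(x)-\rho(x)|\le K/2$.
\end{lemma}

\begin{proof}
For a highway with functional $\rho'$, take the line segment between the centers of its two end cells, parametrized by the value of $\rho'$. By straightness and \eqref{slope}, each vertex $x$ of its track is within $O(1)$ of the point with parameter $h(x)$. This proves the second assertion. It also proves the first for free highways, whose tracks are components of the network. By symmetry it remains to consider paths in the tracks of $\mG$.

Suppose first that $\gamma$ is directed, and put $\ell=\alpha(\gamma)=h(y)-h(x)$. Following the line segments of its highways, we can write
\[
 y-x=\ell\theta+w+O(1),\qquad\rho(w)=0 .
\]
By \eqref{disp}, a highway of class $k$, whether used wholly or in part, contributes at most $C\min(W^k,\ell W^k/L^k)$ to $|w|$. At most six highways of each class are used, and $W\le L^\beta$, so
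\[
 |w|\le C\sum_k\min\big(L^{\beta k},\,\ell L^{(\beta-1)k}\big)\le C\ell^\beta .
\]
Since $\beta\kappa=\kappa-1$, \eqref{flat} gives, for $\ell/2\le t\le\ell$,
\[
 \mu(t\theta+w)\le t+C|w|^\kappa t^{1-\kappa}\le t+C .
\]
Hence there is a constant $K_0$ such that
\begin{equation}\label{piece}
 \mu(y-x-r\theta)\le\ell-r+K_0\qquad\text{for }0\le r\le\ell/2 .
\end{equation}

In general, split $\gamma$ into maximal pieces which run alternately with and against the orientation. Consider a piece other than the first or last. Read along the orientation, it starts at a vertex with two outgoing bonds and ends at a vertex with two incoming bonds. The former lies on the outgoing side of the tree of a hub, and the latter on the incoming side of the tree of a hub. These hubs differ, since $h$ increases along the piece. By \eqref{disp} the piece thus has core time at least $cL^{k_0}$, which exceeds $2K_0$ for large $k_0$.

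Take two consecutive such pieces, with core times $\ell,\ell'$, and with displacements $z,z'$ when read along the orientation. Their combined displacement along $\gamma$ is $\pm(z-z')$. By \eqref{piece} with $r=K_0$,
\[
 \mu(z-z')\le\mu(z-K_0\theta)+\mu(z'-K_0\theta)\le\ell+\ell' .
\]
Pairing the pieces in this way leaves at most three unpaired. To these we apply \eqref{piece} with $r=0$. The triangle inequality gives $\mu(y-x)\le\alpha(\gamma)+3K_0$.
\end{proof}

Now let $\gamma$ be any self-avoiding path from $x$ to $y$ with $j\geq1$ bonds outside the network. Each of these has $\mu$-length $1$, and they cut $\gamma$ into at most $j+1$ paths in the network. By Lemma~\ref{lem:network},
\begin{equation}\label{offroad}
 T(\gamma)\ge\mu(y-x)-j-(j+1)K+j(3K+2)\ge\mu(y-x)+K+1 .
\end{equation}

\begin{lemma}\label{lem:geodesic}
Let $R$ be a finite directed path in $\mG$ which is the only directed path between its endpoints. If $F(R)$ occurs, then the track of $R$ is the unique geodesic between its endpoints.
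\end{lemma}

\begin{proof}
Let the track run from $x$ to $y$, and put $\ell=h(y)-h(x)$. On $F(R)$ it takes time less than $\ell+a$. Let $\gamma$ be another self-avoiding path from $x$ to $y$.

If $\gamma$ uses a bond outside the network, then \eqref{offroad} and Lemma~\ref{lem:network} give
\[
 T(\gamma)\ge\rho(y-x)+K+1\ge\ell+1 .
\]
If $\gamma$ stays in the network, it cannot be directed, since it would then be the track of a second directed path in $\mG$ between the endpoints of $R$. So $h$ decreases by at least $a$ along one of its bonds, and $T(\gamma)\ge\alpha(\gamma)\ge\ell+2a$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{sec:conclusion}

The assumptions, and the statements about individual passage times, were checked in Section~\ref{sec:def}.

\smallskip
Item (i).
Lemma~\ref{lem:network} and \eqref{offroad} give $T(x,y)\ge\mu(y-x)-K$ for all sites $x,y$.

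For the upper bound, fix $x\in\ZZ^d\setminus\{0\}$ and $0<\varepsilon<1/2$. For large $k$ choose an integer $n$ with $2L^k\le n|x|\le3L^k$. Consider the pairs $\{y,z\}$ with $|y|\le\varepsilon L^k$ and $|z-nx|\le\varepsilon L^k$. The probability that none of them carries a free highway is at most $\exp(-c\varepsilon^{2d}k)$. By Lemma~\ref{lem:thin} and \eqref{noise}, which also holds for free highways, the expected number of these highways which are deleted or have total slowdown above $1$ is at most $CkW^{-4dk}$.

A surviving one has core time $N\mu(z-y)$, and all passage times are at most $b$. So with probability tending to $1$ as $k\to\infty$,
\[
 T(0,Nnx)\le\mu(Nnx)+C\varepsilon L^k .
\]
Since $\varepsilon$ is arbitrary, and the translation by $U$ changes these times by $O(1)$, the norm in the shape theorem is $\mu$.

\smallskip
Item (ii).
Let $x_m=Nv_m$ for $m>k_0$. Then $x_m/\mu(x_m)\to\theta$, and $x_m=10NL^me_1$ if $\bt=e_1$. The event that $U=0$ and $0\in X_{k_0}$ has probability $N^{-d}q^{-2k_0}$. We condition on this event and on $\zeta$.

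Consider the first hub, the interchange and the last hub of $R_m(0)$. With probability $(2W^{k_0}+1)^{-3d}$ they are located at $-v_m$, $0$ and $v_m$. Suppose that this happens and that all highways of $R_m(0)$ survive. A cell has boundedly many drawings. So by Lemma~\ref{lem:draw}, with conditional probability at least $c$, the roots of these three hubs are the cell centers $-x_m$, $0$ and $x_m$. By Lemma~\ref{lem:success}, the probability that they have these roots and that $F(R_m(0))$ occurs is at least
\[
 c\,(2W^{k_0}+1)^{-3d}-CW^{-4dk_0}.
\]
This does not depend on $m$, and it is positive for large $k_0$. On this event Lemmas~\ref{lem:unique} and~\ref{lem:geodesic} show that $\Geo(-x_m,x_m)$ is the track of $R_m(0)$, which contains $0$.

\smallskip
Item (iii).
By Lemma~\ref{lem:success}, for large $k_0$ the event $F(R_\infty(x))$ has conditional probability at least $3/4$ given $\zeta$, for each $x\in X_{k_0}$. By ergodicity of the underlying randomness, it a.s.\ occurs for infinitely many $x$. For each such $x$, Lemmas~\ref{lem:unique} and~\ref{lem:geodesic} show that the track of $R_\infty(x)$ is a bigeodesic. These bigeodesics are distinct, because each visits only its own interchange.

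For $k>k_0$, the hubs $\sO_k(x)$ and $\sI_k(x)$ are located at $x+t\bt+O(W^k)$ and $x-t'\bt+O(W^k)$, with $t,t'\ge L^k$. The highways between consecutive hubs are straight, and $W<L$. So the two ends have directions $\theta$ and $-\theta$.

\smallskip
Item (iv).
Take $x,x'\in X_{k_0}$ with $[x]_{k_0+1}=[x']_{k_0+1}$, whose digits of class $k_0+1$ lie in the same row and in different columns. Given $\zeta$, both $F(R_\infty(x))$ and $F(R_\infty(x'))$ occur with probability at least $1/2$. By ergodicity this a.s.\ happens for some such pair. Both bigeodesics pass through the root of $\sI_{k_0+1}(x)=\sI_{k_0+1}(x')$, and from there they form two rays with direction $\theta$. Since $\sO_k(x)\ne\sO_k(x')$ for every $k\ge k_0$, these rays share no further hub, and so they are disjoint outside the cell where they start. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
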